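\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restatedupper}{Theorem \ref{thm:upper}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Navigable Graphs in High Dimensions:\\ Short Proofs via Hubs and Voronoi Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on a point set is \emph{navigable} if greedy routing leads from every point to every other. Diwan, Gou, Musco, Musco, and Suel showed that average degree $O(\sqrt{n\log n})$ always suffices, and that random sign vectors in $O(\log n)$ dimensions need average degree $n^{1/2-\delta}$. Their lower bound controls the sizes and overlaps of near-neighborhoods through Cram\'er's sharp estimate for binomial tails. We give a shorter, elementary proof. A node with few out-neighbors has a large Voronoi cell relative to them, and any data point in that cell is a target toward which the node cannot move. A union bound over neighbor lists finishes the argument. The proof recovers their lower bound in every dimension, applies to every node, and improves it from $\sqrt n/\log n$ to $\sqrt n/\log^{3/4}n$ in dimension $\Omega(\log^3 n)$. We also give a short proof of their upper bound, with average degree $O(\sqrt n)$ and the same two-step routing guarantee.
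\end{abstract}

\section{Introduction}

Greedy routing is the simplest way to search a graph whose nodes are points $x_1,\ldots,x_n$: move to the out-neighbor nearest the target, and stop when no out-neighbor is an improvement. Graphs on which this rule always finds the target are called \emph{navigable}. They are studied as models of small-world networks \citep{Kleinberg}, and they motivate nearest neighbor indices such as HNSW \citep{HNSW} and DiskANN \citep{DiskANN}. Each step scans a whole neighbor list, so one wants these graphs to be sparse.

\subsection{Prior Work on Sparse Navigable Graphs}

In $d$-dimensional Euclidean space, degree $2^{O(d)}$ is enough \citep{AryaMount}. For high dimensions, Diwan et al.\ \citep{Diwan} proved two nearly matching bounds. Every point set has a navigable graph of average degree at most $2\sqrt{n\ln n}$ on which routing takes two steps. Conversely, uniformly random points in $\{-1,1\}^d$ require $\Omega(n^{3/2-\epsilon})$ edges, where
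\begin{equation}\label{eq:eps}
\epsilon=\max\left(\frac{\log\log n}{\log n},\ c\sqrt{\frac{\log n}{d}}\right)
\end{equation}
and $c$ is a universal constant. The lower bound is the harder of the two. Its proof tunes a radius so that balls contain about $\sqrt n$ data points, bounds the probability that a point lies in two balls, proves concentration for all ball sizes and overlaps, and then double counts edges. The probability estimates rest on Cram\'er's two-sided approximation of the binomial tail.

Waizer and Danieli \citep{WD} develop this overlap method further and observe that it bounds the degree of each node separately. Using an estimate for the intersection of two spherical caps, they obtain minimum degree $\Omega(\sqrt{n/\log n})$ for random points on a sphere of dimension $\Omega(\log^3 n)$. They also construct sets in dimension $O(\sqrt n\log n)$ that need $\Omega(n^{3/2})$ edges. Lu \citep{Lu} finds degree thresholds on the sphere for queries outside the data set. These results concern other point sets, and do not give the theorem for sign vectors.

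For the upper bound, Conway et al.\ \citep{Conway} obtain average degree $O(\sqrt n)$ by splitting the points into cliques, an argument that does not by itself give two-step routing. They, and independently Khanna, Padaki, and Waingarten \citep{KPW}, also view the choice of a node's out-neighbors as a set cover problem.

\subsection{Our Results}

We reprove both theorems of \citep{Diwan}, in slightly stronger forms. The upper bound is as follows.

\begin{theorem}\label{thm:upper}
Let $x_1,\ldots,x_n$ be distinct points, and let $D$ be any distance function with $D(x_i,x_i)=0$ and $D(x_i,x_j)>0$ for $i\ne j$. There is a navigable graph of average degree at most $2\sqrt n$ on which greedy routing makes at most two moves. A graph with the same routing guarantee and average degree at most $\min(2\sqrt{2n},\,2\sqrt{n\ln n})$ can be built deterministically in time $O(n^2(T+\log n))$, where $T$ is the cost of evaluating $D$.
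\end{theorem}

As in \citep{Diwan}, we link every node to a common set of hubs. They fix a neighborhood size and then look for hubs that meet every neighborhood, which costs a logarithm. We pick the hubs first and let each neighborhood run up to its nearest hub. This device comes from the ``bunches'' of Thorup and Zwick \citep{TZ}. The proof is in Section~\ref{sec:upper}.

Our main contribution is a new proof of the lower bound.

\begin{theorem}\label{thm:lower}
Fix $\delta>0$, and let $x_1,\ldots,x_n$ be independent and uniform in $\{-1,1\}^d$ with $d\ge 144\,\delta^{-2}\ln n$. With probability at least $1-2/n$, every navigable graph for these points under the Euclidean distance has minimum out-degree, and hence average degree, $\Omega(n^{1/2-\delta})$.
\end{theorem}

This follows from Theorem~\ref{thm:detailed} in Section~\ref{sec:lower}, which covers all $d$ and also implies the $\Omega(n^{3/2-\epsilon})$ bound with $\epsilon$ as in \eqref{eq:eps}.

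The idea is to fix a node $s$ and a candidate list of $k$ out-neighbors \emph{before} revealing the other points. Among these $k+1$ nearly orthogonal vectors, the Voronoi cell of $x_s$ should occupy about a $1/k$ fraction of the cube. The list can only work if all the other points miss that cell, which should have probability about $e^{-n/k}$. There are at most $n^k$ lists, so none should work when $k\ll\sqrt{n/\log n}$.

Making this precise takes one estimate, a lower bound on the measure of the cell. We derive it from Hoeffding's inequality and textbook bounds on a single binomial coefficient. Cram\'er's theorem, the implicitly tuned radius, the concentration of ball sizes and overlaps, and the double counting are no longer needed. We keep two steps from \citep{Diwan}: the near-orthogonality of random vectors, and the splitting of coordinates according to whether two vectors agree. The union bound over lists is the usual first moment argument for random set cover (see, e.g., \citep{Vercellis}).

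\subsection{Outlook}

For sign vectors with $d=\Omega(\log^3 n)$, a factor $O(\log^{3/4}n)$ remains between our two bounds. The heuristic above and the spherical result of \citep{WD} both suggest that the lower bound can be raised to $\sqrt{n/\log n}$. We do not prove this here.

\section{Preliminaries}

\noindent\textbf{Notation.} Graphs are directed and have node set $\{1,\ldots,n\}$, with node $i$ standing for $x_i$. The average degree is the number of edges divided by $n$. We write $\ln$ and $\log$ for logarithms to base $e$ and base $2$, and $S_m$ for a sum of $m$ independent uniform signs.

\smallskip
\noindent\textbf{Greedy Search and Navigability.} We use the model of \citep{Diwan}. The \emph{order of $t$} lists the nodes $i$ by increasing $D(x_t,x_i)$, with ties broken by index. When the points are distinct, it begins with $t$. Greedy search for $x_t$ moves from the current node $j$ to its earliest out-neighbor in this order, provided that this neighbor precedes $j$. If no out-neighbor precedes $j$, the search stops and returns $x_j$.

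\begin{definition}[Navigable Graph]
A graph is \emph{navigable} if, for all nodes $s$ and $t$, greedy search for $x_t$ started at $s$ returns $x_t$.
\end{definition}

\noindent\textbf{Hoeffding's Inequality.} The only outside result we use is the following \citep{Hoeffding}: for $m\ge1$ and $a\ge0$,
\begin{equation}\label{eq:hoeffding}
\Pr[S_m\ge a]\le e^{-a^2/(2m)}.
\end{equation}

\section{Upper Bound}\label{sec:upper}

\begin{restatedupper}
Let $x_1,\ldots,x_n$ be distinct points, and let $D$ be any distance function with $D(x_i,x_i)=0$ and $D(x_i,x_j)>0$ for $i\ne j$. There is a navigable graph of average degree at most $2\sqrt n$ on which greedy routing makes at most two moves. A graph with the same routing guarantee and average degree at most $\min(2\sqrt{2n},\,2\sqrt{n\ln n})$ can be built deterministically in time $O(n^2(T+\log n))$, where $T$ is the cost of evaluating $D$.
\end{restatedupper}

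\begin{proof}
Take a nonempty set $H$ of \emph{hubs}. Let $B_t$ be the prefix of the order of $t$ that ends with the first hub. Link every node to every hub other than itself, and link every node of $B_t\setminus\{t\}$ to $t$.

A node outside $B_t$ has an out-neighbor in $B_t$, namely that first hub. Since $B_t$ is a prefix, greedy search for $x_t$ enters $B_t$ in one move, and it reaches $t$ in at most one more. Let $r_t=|B_t|-1$ be the number of nodes before the first hub, and let $r$ be the average of the $r_t$. The average degree is at most $|H|+r$, so it remains to choose $H$.

\smallskip
\noindent\textbf{Construction 1: Random Hubs.} Choose $h=\lfloor\sqrt n\rfloor$ distinct hubs uniformly at random. In any order, they cut the other $n-h$ nodes into $h+1$ gaps of equal expected size. Thus $\mathbb E[r]=(n-h)/(h+1)<\sqrt n$, and some $H$ has $|H|+r\le2\sqrt n$.

\smallskip
\noindent\textbf{Construction 2: Greedy Hubs.} Start with no hubs and all $r_t=n$, and repeatedly add the hub that lowers $r$ the most. A uniformly random node would lower $r_t$ by $(1+\cdots+r_t)/n\ge r_t^2/(2n)$ in expectation. By convexity, the best node lowers $r$ by at least $r^2/(2n)$, and so raises $1/r$ by at least $1/(2n)$. Hence $r\le 2n/(i+2)$ after $i$ rounds, and $\lfloor\sqrt{2n}\rfloor$ rounds give $|H|+r\le2\sqrt{2n}$. This is at most $2\sqrt{n\ln n}$ for $n\ge8$. For $n\le7$, the complete graph meets both bounds.

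Computing the orders takes time $O(n^2(T+\log n))$. Round $i$ scores all candidates by scanning the current prefixes, in time $O(n+nr)=O(n^2/i)$. The rounds therefore cost $O(n^2\log n)$ in total.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We prove the following statement, which holds in every dimension.

\begin{theorem}\label{thm:detailed}
Let $n\ge2$ and $d\ge1$, and let $x_1,\ldots,x_n$ be independent and uniform in $\{-1,1\}^d$. With probability at least $1-2/n$, in every navigable graph for these points under the Euclidean distance, every node has out-degree greater than
\[
\frac{n^{1/2-6\sqrt{(\ln n)/d}}}{100\,(\ln n)^{3/4}}.
\]
\end{theorem}

For $d\ge144\,\delta^{-2}\ln n$, the numerator is at least $n^{1/2-\delta/2}$, which gives Theorem~\ref{thm:lower}. For general $d$, a weighted geometric mean is at most the larger of its terms, so
\[
(\ln n)^{3/4}\cdot n^{6\sqrt{(\ln n)/d}}\le\max\left(\ln n,\ n^{24\sqrt{(\ln n)/d}}\right)\le n^{\epsilon},
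\]
where $\epsilon$ is given by \eqref{eq:eps} with $c=24$. Every navigable graph thus has at least $n^{3/2-\epsilon}/100$ edges, which is the general bound in \citep[Theorem~4]{Diwan}.

\subsection{Minimum Degree Lower Bound}

Set
\[
\rho=3\sqrt{\frac{\ln n}{d}},\qquad K=\frac{\sqrt n}{(\ln n)^{3/4}},\qquad k=\left\lfloor\frac{K\,n^{-2\rho}}{100}\right\rfloor.
\]
Our goal is to show that all out-degrees exceed the integer $k$. If $k=0$, this holds unless all the points coincide, an event of probability at most $2^{1-n}\le 2/n$. So assume from now on that $k\ge1$. Then $K\ge100\,n^{2\rho}$, which forces $n\ge10^4$ and consequently
\begin{equation}\label{eq:range}
eK\le\sqrt n,\qquad \rho<1/4,\qquad n-k-1\ge 3n/4.
\end{equation}

On the cube, $\|x-y\|_2^2=2d-2\ip xy$, so a larger inner product means a smaller distance. The following claim is proved in Section~\ref{sec:cells}.

\begin{claim}[Voronoi Cells are Large]\label{clm:cell}
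Let $x,v_1,\ldots,v_k\in\{-1,1\}^d$ satisfy $\ip{x}{v_i}\le\rho d$ for all $i$. Then a uniform $y\in\{-1,1\}^d$ is strictly closer to $x$ than to every $v_i$ with probability at least $4k(\ln n)/n$.
\end{claim}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:detailed}}]
Consider a node $s$ and a set $U$ of $k$ other nodes. Call $(s,U)$ \emph{bad} if $\ip{x_s}{x_u}\le\rho d$ for all $u\in U$, and yet no $x_t$ with $t\notin U\cup\{s\}$ is strictly closer to $x_s$ than to every $x_u$, $u\in U$. Condition on the $k+1$ points indexed by $U\cup\{s\}$. The remaining points are still independent and uniform, so Claim~\ref{clm:cell} gives
\[
\Pr[(s,U)\text{ is bad}]\le\left(1-\frac{4k\ln n}{n}\right)^{n-k-1}\le n^{-3k}.
\]
There are at most $n^{k+1}$ pairs, so a bad pair exists with probability at most $n^{1-2k}\le1/n$. Also, by \eqref{eq:hoeffding}, the probability that $\ip{x_i}{x_j}>\rho d$ for some $i\ne j$ is at most $n^2e^{-\rho^2d/2}\le1/n$.

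Suppose that neither event occurs. In particular, the points are distinct. In any graph, let $s$ be a node of out-degree at most $k$, and extend its out-neighbors (ignoring a self-loop) to a set $U$ of $k$ other nodes. Since $(s,U)$ is not bad, some $x_t\ne x_s$ is strictly closer to $x_s$ than to every point indexed by $U$. Greedy search for $x_t$ never leaves $s$, so the graph is not navigable.
\end{proof}

\subsection{The Measure of a Voronoi Cell}\label{sec:cells}

We need two standard bounds on binomial coefficients (see, e.g., \citep{LPV}). Their short proofs are included in Appendix~\ref{app:binomial}.

\begin{fact}[Binomial Point Probabilities]\label{fact:binomial}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] For every $a$, we have $\Pr[S_m=a]\le 1/\sqrt m$.
\item[(b)] If $0\le a<m$ and $a\equiv m\pmod 2$, then $\Pr[S_m=a]\ge\frac{1}{2\sqrt m}\exp\big(-\frac{a^2}{2(m-a)}\big)$.
\end{enumerate}
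\end{fact}

We will slice the cube by the value of $\ip xy$. On the slices we choose, each $v_i$ takes only about a $1/K$ fraction of the points away from $x$, so $k$ of them cannot take most of a slice.

\begin{proof}[\textbf{Proof of Claim~\ref{clm:cell}}]
Call a positive integer $a\equiv d\pmod 2$ a \emph{level} if
\[
K\le e^{a^2/(2d)}\le eK.
\]
Fix a level $a$. By \eqref{eq:range}, we have $a^2/d\le\ln n$. Equivalently $a\le\rho d/3$, so $a/(d-a)\le\rho$ and
\[
\frac{a^2}{2(d-a)}=\frac{a^2}{2d}\left(1+\frac{a}{d-a}\right)\le\ln(eK)+\rho\ln n.
\]
Fact~\ref{fact:binomial}(b) now gives
\begin{equation}\label{eq:slice}
\Pr[\ip xy=a]\ge\frac{n^{-\rho}}{6K\sqrt d}.
\end{equation}

Next fix $v=v_i$. Write $\ip xy=A+B$, where $A$ is the sum of $x^{(j)}y^{(j)}$ over the coordinates $j$ on which $x$ and $v$ agree, and $B$ is the sum over the other coordinates. Then $\ip vy=A-B$. The variables $A$ and $B$ are independent sums of uniform signs. Since $\ip xv\le\rho d$, the sum $A$ has at most $(1+\rho)d/2$ terms, and $B$ has at least $d/4$ terms.

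If $A+B=a$ and $A-B\ge a$, then $A\ge a$, and $B$ must take the single value $a-A$. Applying \eqref{eq:hoeffding} to $A$, and then Fact~\ref{fact:binomial}(a) to $B$ conditioned on $A$, we get
\begin{equation}\label{eq:loss}
\Pr[\ip xy=a,\ \ip vy\ge a]\le\exp\left(-\frac{a^2}{(1+\rho)d}\right)\cdot\frac{2}{\sqrt d}\le\frac{2n^{\rho}}{K^2\sqrt d}.
\end{equation}
The last step uses $1/(1+\rho)\ge1-\rho$ and $2\ln K\le a^2/d\le\ln n$. Subtract \eqref{eq:loss} from \eqref{eq:slice} once for each $v_i$. As $k\le Kn^{-2\rho}/100$, this leaves
\begin{equation}\label{eq:level}
\Pr[\ip xy=a,\ \ip{v_i}{y}<a\text{ for all }i]\ge\left(\frac16-\frac1{50}\right)\frac{n^{-\rho}}{K\sqrt d}\ge\frac{n^{-\rho}}{7K\sqrt d}.
\end{equation}

Finally, the levels are the integers of one parity in an interval $[\alpha,\beta]$ with $\beta^2-\alpha^2=2d$ and $0<\alpha<\beta\le\sqrt{d\ln n}$. Its length is $2d/(\alpha+\beta)\ge\sqrt{d/\ln n}=3/\rho>12$, so there are at least $\frac13\sqrt{d/\ln n}$ levels. Summing \eqref{eq:level} over them and using $K^2(\ln n)^{3/2}=n$, the probability in the claim is at least
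\[
\frac{n^{-\rho}}{21K\sqrt{\ln n}}=\frac{Kn^{-\rho}}{21}\cdot\frac{\ln n}{n}\ge\frac{4k\ln n}{n}.\qedhere
\]
\end{proof}

\appendix

\section{Binomial Estimates}\label{app:binomial}

\begin{proof}[\textbf{Proof of Fact~\ref{fact:binomial}}]
Let $h=\lceil m/2\rceil$. The largest point probability of $S_m$ is $\mu=2^{-m}\binom mh=\prod_{i=1}^h(1-\frac1{2i})$. We have $\frac{i-1}{i}\le(1-\frac1{2i})^2\le\frac{2i-1}{2i+1}$, and both bounds telescope. Keeping the exact first factor $1/4$ in the lower bound gives
\[
\frac1{4m}\le\frac1{4h}\le\mu^2\le\frac1{2h+1}\le\frac1m,
\]
which proves (a). For (b), put $w=(m-a)/2$ and $j=\lfloor a/2\rfloor$, so that $h+j=(m+a)/2$ and $h-w=\lceil a/2\rceil$. Then
\[
\frac{\mu}{\Pr[S_m=a]}=\prod_{i=1}^{j}\frac{h+i}{w+i}\le\left(\frac hw\right)^{j}\le\exp\left(\frac{j(h-w)}{w}\right)\le\exp\left(\frac{a^2}{2(m-a)}\right).
\]
Together with $\mu\ge1/(2\sqrt m)$, this proves (b).
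\end{proof}

\end{document}
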